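\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{casethree}{Case $n+1=3$}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Haus}{\mathscr H}
\newcommand{\eqdef}{\coloneqq}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Index and topology through a regularized distance]{Index and topology of \\ free boundary minimal hypersurfaces \\ through a regularized distance function}
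\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cordero-Misteli and Franz, due to Song in the closed case: in a compact Riemannian manifold of dimension between $3$ and $7$, the total Betti number of a free boundary minimal hypersurface of bounded area is at most linear in its Morse index. The proof counts the critical points of one Morse function, obtained by perturbing the distance from a finite set. The linear dependence on the area in dimension $3$ comes from the same computation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof that the area and the Morse index of a free boundary minimal hypersurface control all of its Betti numbers, linearly in the index.

Under suitable restrictions on the ambient geometry, one can bound the first Betti number by the index alone, by testing the second variation with harmonic one-forms (see \cite{Ros06,Sav10,ACS18a}, and \cite{ACS18b} for the case with boundary). In a general ambient manifold the area has to enter the estimate. In closed manifolds of dimension between $3$ and $7$, bounds on area and index give compactness by \cite{Sha17}, and leave only finitely many diffeomorphism types by \cite{CKM17,BS18}. Song \cite{Son23} proved, through a multiscale covering argument, that the total Betti number is then at most linear in the index. Cordero-Misteli and Franz \cite{CF24} extended his method and his result to the free boundary setting.

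Recently, Caniato \cite{Can26} obtained the stronger estimate $b_1(\Sigma;\Z_2)\le C(\ind(\Sigma)+\Haus^2(\Sigma))$ for closed minimal surfaces in closed three-manifolds, using holomorphic maps and the Gauss--Bonnet theorem. For the general statement below, the covering argument is the only earlier proof we know of.

\begin{theorem}[{\cite[Theorem~1.1]{CF24}}]\label{thm:main}
Consider a compact Riemannian manifold $(M^{n+1},g)$, with or without boundary, where $3\le n+1\le 7$. For each $\Lambda>0$ there is $C_\Lambda=C_\Lambda(M,g,\Lambda)>0$ such that
\[
\sum_{k=0}^n b_k(\Sigma)+\sum_{k=0}^{n-1}b_k(\partial\Sigma)\le C_\Lambda(1+\ind(\Sigma))
\]
whenever $\Sigma^n\subset M$ is a smooth, compact, properly embedded, free boundary minimal hypersurface with $\Haus^n(\Sigma)\le\Lambda$. If $n+1=3$, one can take $C_\Lambda=C\Lambda$ with $C=C(M,g)$.
\end{theorem}

\begin{remark}
We show that $\Sigma$ is homotopy equivalent to a CW complex with at most $C_\Lambda(1+\ind(\Sigma))$ cells. Hence the estimate also applies to the Betti numbers of $\Sigma$ over any field, and to the number of generators and relations needed to present the fundamental groups of its components.
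\end{remark}

\begin{remark}\label{rem:linear}
The proof gives $C_\Lambda=C\,C_{CE}^n\,\Lambda$, where $C=C(M,g)$ and $C_{CE}$ is the constant in the curvature estimates for stable hypersurfaces (Theorem~\ref{thm:CE}). The latter is independent of $\Lambda$ as soon as complete two-sided stable minimal immersions in $\R^{n+1}$ are known to be flat. This is proved in \cite{CL24} for $n=3$, in \cite{CLMS} for $n=4$, and in the preprints \cite{Maz24,HLW26} for $n=5,6$. With these results one gets $C_\Lambda=C\Lambda$ in the whole range $3\le n+1\le7$. They are not needed for Theorem~\ref{thm:main}.
\end{remark}

\subsection{Idea of the proof}
We embed $M$ isometrically in some $\R^L$ and proceed in three steps.

First, a greedy choice of disjoint unstable balls gives a set $P$ of at most $1+\ind(\Sigma)$ points such that the second fundamental form of $\Sigma$ satisfies $\abs{A}\lesssim1/\rho$, where $\rho\eqdef\dist(\cdot,P)$. The index plays no further role.

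Second, we replace $\rho$ by a smooth function $u$ with $\abs{D^2u}\lesssim 1/\rho$. Outside of $\abs{P}$ annuli, each with a fixed ratio between its radii, $u$ locally \emph{coincides} with the distance from a single point of $P$. An explicit formula turns $u$ into a function $f$ that increases towards $\partial M$. By the free boundary condition, $\partial\Sigma$ then does not contribute to the Morse theory of $f|_\Sigma$.

Third, we average the number of critical points of $x\mapsto f(x)-a\cdot x$ over small vectors $a$ and obtain
\[
\sum_{k=0}^nb_k(\Sigma)\lesssim\int_{\Sigma\cap\{\abs{\nabla f}\le1/2\}}\rho^{-n}.
\]
The integral is scale invariant, so each of the annuli contributes a bounded amount. Outside of them, at small scales, the tangential gradient $\nabla f$ can be small only where some $x-p$, with $p\in P$, makes a definite angle with $\Sigma$. There the integrand is controlled by the remainder term of the monotonicity formula centered at $p$, whose integral over all scales is bounded. Thus the right-hand side is $\lesssim\abs{P}$.

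As in \cite{Son23,CF24}, the inputs from minimal surface theory are the curvature estimates and the monotonicity formula. Those papers already bound the number of disjoint unstable balls by the index, and the number of nonconical scales by monotonicity. However, we use none of their results. In particular, we need no almost conical region, no compactness argument producing cones, no replacement procedure on families of balls, no acyclic covers, and no separate argument with laminations when $n+1=3$.

The individual tools have known origins. Curvature bounds in terms of the distance from at most $\ind(\Sigma)$ points, and Morse theory for the distance function on necks, appear in the work of Chodosh--Ketover--Maximo \cite[Sections~2 and~3]{CKM17} (see \cite{CF20} for free boundary surfaces). The averaging is a variant of the argument of Chern--Lashof \cite{CL58}. The function $u$ is built by combining Whitney's partition of unity \cite[Chapter~VI]{Ste70} with the farthest-point ordering used in clustering \cite{Gon85}.

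\subsection{Structure of the article}
Sections~\ref{sec:notation}--\ref{sec:pre-fbms} contain notation and preliminaries. The three steps above are carried out in Sections~\ref{sec:points}, \ref{sec:distance} and~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

We regard $M$ as a domain in a closed Riemannian manifold of the same dimension, which we embed isometrically in $\R^L$ by Nash's theorem. After rescaling $g$, we assume that $M$ has Euclidean diameter at most $1$. All distances are Euclidean unless stated otherwise, $B(p,r)$ is an open ball of $\R^L$, and $D$ is the Euclidean derivative.

Given a submanifold $\Sigma^n\subset\R^L$, we write $\nabla$ and $\nabla^2$ for its intrinsic gradient and Hessian, $A$ for its second fundamental form \emph{in $\R^L$}, and $\eta$ for the outward unit conormal along $\partial\Sigma$. At $x\in\Sigma$, the component of $v\in\R^L$ orthogonal to $T_x\Sigma$ is $v^\perp$. Integrals over $\Sigma$ are taken with respect to $\Haus^n$. Betti numbers have real coefficients unless a field is specified.

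The letter $C$ stands for a positive constant that may change from line to line. It depends only on $(M,g)$ and the fixed embedding, and never on $\Sigma$, $\Lambda$ or the finite set $P$. Constants to which we refer later carry a subscript. Among these, apart from $C_\Lambda$, only $C_{CE}$ may depend on $\Lambda$.

\section{Preliminaries from differential geometry}

\subsection{Counting critical points}
For $f=0$ and $\partial\Sigma=\emptyset$, the next lemma is the Chern--Lashof inequality, up to the value of the constant.

\begin{lemma}\label{lem:CL}
Let $\Sigma^n\subset\R^L$ be a compact submanifold, with or without boundary, and let $f\in C^\infty(\Sigma)$ satisfy $\partial_\eta f\ge1$ on $\partial\Sigma$. Then $\Sigma$ is homotopy equivalent to a CW complex with at most
\[
C_{CL}\int_{\{\abs{\nabla f}\le1/2\}}\bigl(\abs{\nabla^2f}+\abs{A}\bigr)^n
\]
cells, where $C_{CL}=C_{CL}(L)$.
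\end{lemma}

\begin{proof}
For $a\in B(0,1/2)$, define $f_a(x)\eqdef f(x)-a\cdot x$ on $\Sigma$. Let $\mathcal N$ be the normal bundle in $\R^L$ of the interior of $\Sigma$, and consider
\[
G\colon\mathcal N\to\R^L,\qquad G(x,v)\eqdef\nabla f(x)+v.
\]
An interior point $x$ is critical for $f_a$ if and only if $a=G(x,v)$ for some $v$. In that case $v=a^\perp$, and the Hessian of $f_a$ at $x$ is $\nabla^2f-v\cdot A$.

The normal connection identifies $T_{(x,v)}\mathcal N$ with $T_x\Sigma\oplus(T_x\Sigma)^\perp=\R^L$. In this splitting $dG$ is block triangular, with diagonal blocks $\nabla^2f-v\cdot A$ and the identity. Therefore the critical points of $f_a$ are nondegenerate whenever $a$ is a regular value of $G$. Since $\abs{G}^2=\abs{\nabla f}^2+\abs{v}^2$, the area formula gives
\[
\int_{B(0,1/2)}\#G^{-1}(a)\,da
\le\int_{\{\abs{\nabla f}\le1/2\}}\int_{\{v\perp T_x\Sigma,\ \abs{v}\le1/2\}}\abs{\det(\nabla^2f-v\cdot A)}\,dv\,d\Haus^n(x).
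\]
The determinant is at most $(\abs{\nabla^2f}+\abs{A})^n$ in absolute value. By Sard's theorem we can fix a regular value $a\in B(0,1/2)$ at which $\#G^{-1}(a)$ does not exceed its average. The number of critical points of $f_a$ then satisfies the bound in the statement.

Finally, $\partial_\eta f_a>0$ on $\partial\Sigma$. Hence $\partial_sf_a<0$ on a collar $\partial\Sigma\times[0,\delta)$, where $s$ is the intrinsic distance from $\partial\Sigma$. Add to $f_a$ a smooth nonincreasing function of $s$ that vanishes for $s\ge\delta/2$ and tends to $+\infty$ as $s\to0$. The result is a Morse function on the interior of $\Sigma$, with compact sublevel sets and the same critical points as $f_a$. By \cite[Theorem~3.5]{Mil63}, the interior of $\Sigma$, and thus $\Sigma$, has the homotopy type of a CW complex with one cell for each critical point.
\end{proof}

\subsection{Whitney partitions of unity}
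We recall the following classical construction.

\begin{theorem}[{\cite[Chapter~VI, Section~1]{Ste70}}]\label{thm:Whitney}
Let $P\subset\R^L$ be closed and nonempty, and let $\rho\eqdef\dist(\cdot,P)$. There exist a locally finite smooth partition of unity $\{\varphi_j\}$ on $\R^L\setminus P$ and numbers $\ell_j>0$ such that, for some $C=C(L)$,
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\diam(\supp\varphi_j)\le C\ell_j$, and $C^{-1}\ell_j\le\rho\le C\ell_j$ on $\supp\varphi_j$;
\item $\abs{D\varphi_j}\le C\ell_j^{-1}$ and $\abs{D^2\varphi_j}\le C\ell_j^{-2}$;
\item each point lies in at most $C$ of the sets $\supp\varphi_j$.
\end{enumerate}
\end{theorem}

\section{Preliminaries on free boundary minimal hypersurfaces}\label{sec:pre-fbms}

For the rest of the paper, $M$, $\Lambda$ and $\Sigma$ are as in Theorem~\ref{thm:main}. Thus $\partial\Sigma=\Sigma\cap\partial M$, the mean curvature of $\Sigma$ in $M$ vanishes, and $\eta$ agrees with the outward unit normal of $\partial M$ in $M$, which we also denote by $\eta$. Note that the mean curvature of $\Sigma$ in $\R^L$ is bounded by $C$, and that $A$ differs by at most $C$ from the second fundamental form of $\Sigma$ in $M$.

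We call $\Sigma$ \emph{stable} in an open set $U\subset\R^L$ if the second variation of area is nonnegative on all sections of its normal bundle in $M$ with compact support in $\Sigma\cap U$. These sections need not vanish on $\partial\Sigma$. Sections with disjoint supports are orthogonal for the second variation, so a family of disjoint open sets in each of which $\Sigma$ is unstable has at most $\ind(\Sigma)$ elements.

\subsection{Monotonicity formula}
We need the monotonicity formula together with its remainder term
\[
e_p(x)\eqdef\frac{\abs{(x-p)^\perp}^2}{\abs{x-p}^{n+2}},\qquad x\in\Sigma\setminus\{p\}.
\]

\begin{theorem}[{\cite[Section~17]{Sim83} and \cite[Theorem~3.4]{GLZ20}}]\label{thm:MF}
There is $r_{MF}=r_{MF}(M,g)>0$ with the following property. Let $p\in M$ and $0<s<r\le r_{MF}$, and assume that either $B(p,r)\cap\partial M=\emptyset$ or $p\in\partial M$. Then
\[
\frac{\Haus^n(\Sigma\cap B(p,s))}{s^n}+\int_{\Sigma\cap B(p,r)\setminus B(p,s)}e_p\le C\,\frac{\Haus^n(\Sigma\cap B(p,r))}{r^n}.
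\]
\end{theorem}

The usual comparison with a nearest boundary point extends its consequences to arbitrary centers.

\begin{corollary}\label{cor:density}
For all $p\in M$ and $s>0$, we have
\[
\Haus^n(\Sigma\cap B(p,s))\le C\Lambda s^n\qquad\text{and}\qquad\int_\Sigma e_p\le C\Lambda.
\]
\end{corollary}

\begin{proof}
Let $d\eqdef\dist(p,\partial M)\in[0,\infty]$. If $d=0$ or $d\ge r_{MF}$, both bounds follow from Theorem~\ref{thm:MF} with $r=r_{MF}$. Indeed, the first one is trivial for $s\ge r_{MF}$, and $e_p\le r_{MF}^{-n}$ outside of $B(p,r_{MF})$.

If $0<d<r_{MF}$, pick $q\in\partial M$ with $\abs{p-q}=d$. We already know the corollary at $q$. For $s\ge d$, the first bound follows from $B(p,s)\subset B(q,2s)$. Theorem~\ref{thm:MF} with $r=d$ then gives it for $s<d$, and also gives $\int_{\Sigma\cap B(p,d)}e_p\le C\Lambda$. Outside of $B(p,d)$ we have $\abs{x-q}\le2\abs{x-p}$ and $\abs{(x-p)^\perp}\le\abs{(x-q)^\perp}+d$, whence $e_p\le Ce_q+2d^2\abs{x-p}^{-n-2}$. Splitting into dyadic annuli, we conclude that
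\[
\int_{\Sigma\setminus B(p,d)}e_p\le C\Lambda+\sum_{k\ge0}2d^2(2^kd)^{-n-2}\,C\Lambda(2^{k+1}d)^n\le C\Lambda.\qedhere
\]
\end{proof}

\subsection{Curvature estimates}
The estimates below are due to Guang--Li--Zhou \cite[Theorems~1.1 and~1.2, Remark~1.3]{GLZ20} in the free boundary case; see also \cite[Theorem~1.6]{HS23} for $n=2$. They rest on the following Bernstein theorem: a complete, connected, two-sided, stable minimal immersion of dimension $2\le n\le6$ in $\R^{n+1}$ is flat, provided that its area in balls of radius $R$, counted with multiplicity, is $O(R^n)$ \cite{SSY75,SS81,Bel25}. For $n=2$ no area assumption is needed \cite{dCP79,FCS80,Pog81}.

\begin{theorem}\label{thm:CE}
There is $C_{CE}=C_{CE}(M,g,\Lambda)\ge1$ such that, if $x\in\Sigma$, $0<r\le1$ and $\Sigma$ is stable in $B(x,r)$, then $r\abs{A}(x)<C_{CE}$. For $n=2$, the constant $C_{CE}$ depends only on $(M,g)$.
\end{theorem}

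\begin{proof}
We recall the standard blow-up argument, to show where $\Lambda$ enters. Suppose that $\Sigma_j$ is stable in $B(x_j,r_j)$ and $r_j\abs{A_j}(x_j)\to\infty$. Let $y_j\in\Sigma_j$ maximize $(r_j-\abs{y-x_j})\abs{A_j}(y)$, call the maximum $2R_j$, and set $\lambda_j\eqdef\abs{A_j}(y_j)$. Then $R_j,\lambda_j\to\infty$. In $B(0,R_j)$, the hypersurface $\lambda_j(\Sigma_j-y_j)$ is stable and satisfies $\abs{A}\le2$ and $\abs{A}(0)=1$. It is two-sided in any fixed ball for large $j$, because a properly embedded hypersurface of a ball or half-ball is two-sided \cite{Sam69}.

Along a subsequence, $\lambda_j(M-y_j)$ converges to a Euclidean space or half-space of dimension $n+1$. By interior and boundary elliptic estimates, the rescaled hypersurfaces subconverge smoothly, as immersions pointed at $0$; no area bound is required for this. The limit is a complete, connected, two-sided, stable minimal immersion with $\abs{A}(0)=1$. If it has boundary, this is a free boundary on a hyperplane, and we remove it by reflection, which preserves stability \cite[Lemma~2.6]{GLZ20}. For $n=2$ this already contradicts the Bernstein theorem. For $n\ge3$, Corollary~\ref{cor:density} shows that the limit has area at most $C\Lambda R^n$ in balls of radius $R$, and we reach the same contradiction.
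\end{proof}

The area bound is used only in the last sentence, which justifies Remark~\ref{rem:linear}.

\section{The concentration points}\label{sec:points}

In this section we turn the index into a pointwise curvature bound, by a Vitali-type selection (cf.\ \cite[Section~2]{CKM17}).

\begin{proposition}\label{prop:points}
There is a nonempty set $P\subset M\setminus\Sigma$ with $\abs{P}\le1+\ind(\Sigma)$ such that
\[
\abs{A}(x)\dist(x,P)\le3C_{CE}\qquad\text{for all }x\in\Sigma.
\]
\end{proposition}

\begin{proof}
On the compact set $S_1\eqdef\{x\in\Sigma:\abs{A}(x)\ge C_{CE}\}$, define $s(x)\eqdef C_{CE}/\abs{A}(x)\le1$. By Theorem~\ref{thm:CE}, $\Sigma$ is unstable in $B(x,s(x))$ for all $x\in S_1$. As long as $S_i\ne\emptyset$, let $x_i$ be a minimum point of $s$ on $S_i$, and define the compact set
\[
S_{i+1}\eqdef\{x\in S_i:\abs{x-x_i}\ge s(x)+s(x_i)\}.
\]
The balls $B(x_i,s(x_i))$ are disjoint, so $S_{N+1}=\emptyset$ for some $0\le N\le\ind(\Sigma)$.

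Given $x\in S_1$, let $i$ be the last index with $x\in S_i$. Then $\abs{x-x_i}<s(x)+s(x_i)\le2s(x)$, that is, $\abs{A}(x)\abs{x-x_i}<2C_{CE}$. Next, fix any $x_0\in M$. For $x\in\Sigma\setminus S_1$ we have $\abs{A}(x)\abs{x-x_0}\le C_{CE}$, since $\diam M\le1$. Hence $\{x_0,\dots,x_N\}$ satisfies the desired inequality with constant $2C_{CE}$. As $\abs{A}$ is bounded and $\Sigma$ is nowhere dense in $M$, we obtain $P$ by moving these points slightly into $M\setminus\Sigma$.
\end{proof}

\section{The regularized distance}\label{sec:distance}

Here we construct the function to which Lemma~\ref{lem:CL} will be applied. The hypersurface $\Sigma$ plays no role in this section.

\subsection{Smoothing the distance from a finite set}
The point of the next lemma is that each element of $P$ accounts for only one exceptional annulus, however the elements of $P$ are clustered.

\begin{lemma}\label{lem:distance}
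There is $C_{RD}=C_{RD}(L)>1$ with the following property. Let $P\subset\R^L$ be finite and nonempty, and let $\rho\eqdef\dist(\cdot,P)$. Then there exist radii $r_p>0$, for $p\in P$, and a smooth function $u$ on $\R^L\setminus P$ such that
\begin{equation}\label{eq:u}
u\ge\rho,\qquad\abs{Du}\le C_{RD},\qquad\abs{D^2u}\le C_{RD}/\rho.
\end{equation}
Moreover, for every $x\notin P$ there is $p\in P$ such that $\abs{x-p}\le C_{RD}\,\rho(x)$ and
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item\label{c:radial} either $u=\abs{\,\cdot-p}$ in a neighborhood of $x$;
\item\label{c:annulus} or $C_{RD}^{-1}\,r_p<\abs{x-p}<C_{RD}\,r_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $P$ as follows. The point $p_1$ is arbitrary, and $r_{p_1}\eqdef1$. For $2\le i\le\abs{P}$, let $p_i$ be a point of $P$ at maximal distance from $\{p_1,\dots,p_{i-1}\}$, and let $r_{p_i}$ be this distance.

Take $\varphi_j$ and $\ell_j$ from Theorem~\ref{thm:Whitney}. For each $j$, choose a point $q_j\in P$ nearest to $\supp\varphi_j$, and let $i(j)$ be the \emph{first} index $i$ with $\abs{p_i-q_j}<\ell_j$. Then
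\begin{equation}\label{eq:near}
\rho(x)\le\abs{x-p_{i(j)}}\le C\ell_j\le C\rho(x)\qquad\text{for }x\in\supp\varphi_j.
\end{equation}
Furthermore, $q_j$ has distance at least $\ell_j$ from all the points preceding $p_{i(j)}$. By the choice of the enumeration, this gives
\begin{equation}\label{eq:separated}
r_{p_{i(j)}}\ge\ell_j\qquad\text{if }i(j)\ge2.
\end{equation}
We define
\[
u(x)\eqdef\sum_j\varphi_j(x)\,\abs{x-p_{i(j)}}.
\]
Clearly $u\ge\rho$. By \eqref{eq:near} and Theorem~\ref{thm:Whitney}(ii), each summand has gradient bounded by $C$ and Hessian bounded by $C/\rho$. Together with Theorem~\ref{thm:Whitney}(iii), this proves \eqref{eq:u}.

Now fix $x\notin P$. Among the $j$ with $x\in\supp\varphi_j$, take one for which $i(j)$ is largest, and set $p\eqdef p_{i(j)}$. Then $\abs{x-p}\le C\rho(x)$ by \eqref{eq:near}. If $i(k)=i(j)$ for all $k$ with $x\in\supp\varphi_k$, then \ref{c:radial} holds, since the partition is locally finite. Otherwise, $x\in\supp\varphi_k$ for some $k$ with $i(k)<i(j)$. Using \eqref{eq:near}, \eqref{eq:separated} and the definition of $r_p$, we get
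\[
C^{-1}\abs{x-p}\le\ell_j\le r_p\le\abs{p-p_{i(k)}}\le\abs{x-p}+C\rho(x)\le C\abs{x-p},
\]
which is \ref{c:annulus}.
\end{proof}

\subsection{Correction at the boundary}
We now modify $u$ so that it increases towards $\partial M$, while keeping a lower bound on its radial derivative in case \ref{c:radial}.

\begin{lemma}\label{lem:boundary}
In the setting of Lemma~\ref{lem:distance}, assume that $P\subset M$. Then there is a smooth function $f$ on $\R^L\setminus P$ such that
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{f:bounds} $\abs{Df}\le C$ and $\abs{D^2f}\le C/\rho$ on $M\setminus P$;
\item\label{f:boundary} $\partial_\eta f\ge1$ on $\partial M\setminus P$;
\item\label{f:radial} if $x\in M\setminus P$, $p\in P$ and $u=\abs{\,\cdot-p}$ near $x$, then $(x-p)\cdot Df(x)\ge\abs{x-p}-C\abs{x-p}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix, independently of $P$, a function $t\in C_c^\infty(\R^L)$ with $t\ge0$ on $M$, and with $t=0$ and $\partial_\eta t=-(2C_{RD}+1)$ on $\partial M$. For instance, cut off and extend a multiple of the Riemannian distance from $\partial M$, or take $t=0$ if $\partial M=\emptyset$. Define
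\[
f\eqdef u\,(1+e^{-\tau}),\qquad\text{where }\tau\eqdef t/u.
\]
Since $D\tau=(Dt-\tau Du)/u$, we have
\begin{align*}
Df&=\bigl(1+(1+\tau)e^{-\tau}\bigr)Du-e^{-\tau}Dt,\\
D^2f&=\bigl(1+(1+\tau)e^{-\tau}\bigr)D^2u-e^{-\tau}D^2t+u^{-1}e^{-\tau}(Dt-\tau Du)\otimes(Dt-\tau Du).
\end{align*}
On $M\setminus P$ we have $\tau\ge0$ and $\rho\le1$, so \ref{f:bounds} follows from \eqref{eq:u}. On $\partial M\setminus P$ we have $\tau=0$, hence $\partial_\eta f=2\partial_\eta u+2C_{RD}+1\ge1$, which is \ref{f:boundary}.

In the situation of \ref{f:radial}, at the point $x$ we have $(x-p)\cdot Du=u=\abs{x-p}$. By Taylor's formula and $t(p)\ge0$,
\[
(x-p)\cdot Dt\le t(x)-t(p)+Cu^2\le\tau u+Cu^2.
\]
Therefore
\[
(x-p)\cdot Df\ge\bigl(1+(1+\tau)e^{-\tau}\bigr)u-e^{-\tau}(\tau u+Cu^2)\ge u-Cu^2.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $P$ be the set given by Proposition~\ref{prop:points}, and let $\rho$, $r_p$, $u$ and $f$ be associated to $P$ by Lemmas~\ref{lem:distance} and~\ref{lem:boundary}. Since $P\cap\Sigma=\emptyset$, the function $f$ is smooth on $\Sigma$. By the free boundary condition and Lemma~\ref{lem:boundary}\ref{f:boundary}, its conormal derivative along $\partial\Sigma$ is at least $1$. Its Hessian on $\Sigma$ is $\nabla^2f=D^2f|_{T\Sigma}+Df\cdot A$, so Proposition~\ref{prop:points} and Lemma~\ref{lem:boundary}\ref{f:bounds} give
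\[
\abs{\nabla^2f}+\abs{A}\le C\,C_{CE}/\rho.
\]
By Lemma~\ref{lem:CL}, $\Sigma$ is homotopy equivalent to a CW complex with $m$ cells, where
\begin{equation}\label{eq:cells}
m\le C\,C_{CE}^n\int_Z\rho^{-n},\qquad Z\eqdef\{x\in\Sigma:\abs{\nabla f(x)}\le1/2\}.
\end{equation}

To estimate the integral, fix $x\in Z$ and let $p\in P$ be the point provided by Lemma~\ref{lem:distance}, so that $\rho(x)^{-n}\le C\abs{x-p}^{-n}$. In case \ref{c:radial}, we use Lemma~\ref{lem:boundary}\ref{f:radial} and split $x-p$ into its tangential and normal parts, obtaining
\[
\abs{x-p}-C\abs{x-p}^2\le(x-p)\cdot Df(x)\le\tfrac12\abs{x-p}+C\abs{(x-p)^\perp}.
\]
Thus either $\abs{x-p}\ge1/(4C)$ or $\abs{(x-p)^\perp}\ge\abs{x-p}/(4C)$. Both alternatives imply
\[
\rho(x)^{-n}\le C\bigl(1+e_p(x)\bigr).
\]
In case \ref{c:annulus}, we have instead $x\in B(p,C_{RD}r_p)$ and $\rho(x)^{-n}\le Cr_p^{-n}$. Summing over $p\in P$ and applying Corollary~\ref{cor:density}, we find
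\[
\int_Z\rho^{-n}\le C\sum_{p\in P}\left(\int_\Sigma(1+e_p)+\frac{\Haus^n(\Sigma\cap B(p,C_{RD}r_p))}{r_p^n}\right)\le C\Lambda\abs{P}.
\]
Together with \eqref{eq:cells} and $\abs{P}\le1+\ind(\Sigma)$, this yields
\begin{equation}\label{eq:final}
\sum_{k=0}^nb_k(\Sigma;\Z_2)\le m\le C\,C_{CE}^n\,\Lambda\,(1+\ind(\Sigma)).
\end{equation}

It remains to deal with $\partial\Sigma$. We use duality as in \cite[Remark~1.4]{CF24}, but with $\Z_2$ coefficients, so that no orientability is needed. The exact sequence $H_{k+1}(\Sigma,\partial\Sigma)\to H_k(\partial\Sigma)\to H_k(\Sigma)$ and the Poincar\'e--Lefschetz isomorphism $H_{k+1}(\Sigma,\partial\Sigma)\cong H^{n-k-1}(\Sigma)$ (see \cite[Theorem~3.43]{Hat02}) give
\[
b_k(\partial\Sigma;\Z_2)\le b_k(\Sigma;\Z_2)+b_{n-k-1}(\Sigma;\Z_2).
\]
By the universal coefficient theorem, real Betti numbers do not exceed those over $\Z_2$. Hence \eqref{eq:final} implies
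\[
\sum_{k=0}^nb_k(\Sigma)+\sum_{k=0}^{n-1}b_k(\partial\Sigma)\le3m\le C_\Lambda(1+\ind(\Sigma)),\qquad C_\Lambda\eqdef C\,C_{CE}^n\,\Lambda.
\]

\begin{casethree}
By Theorem~\ref{thm:CE}, in this dimension $C_{CE}$ depends only on $(M,g)$. So $C_\Lambda$ is linear in $\Lambda$, which completes the proof of Theorem~\ref{thm:main}.\qed
\end{casethree}

\end{document}
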